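\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{pr1}{Problem 1}
\newtheorem*{pr2}{Problem 2}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Weak type and restricted weak type $(1,1)$]{Weak type and restricted weak type $(1,1)$\\ for convolutions and weighted operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every infinite locally compact group we construct a linear convolution operator that is of restricted weak type $(1,1)$ but not of weak type $(1,1)$. We also show that on $\R^n$ the two properties are equivalent for all sublinear operators that are diffuse off the diagonal. It follows that endpoint Rubio de Francia extrapolation gives the full weighted weak type $(1,1)$ inequality for every sublinear operator.
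\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the weak type $(1,1)$ inequality
\begin{equation}\label{weak}
\lambda\,|\{x:|Tf(x)|>\lambda\}|\le A\|f\|_{1},\qquad \lambda>0,
\end{equation}
and the possibility of checking it on characteristic functions alone. Following Stein and G.~Weiss \cite{SW}, one says that $T$ is of \emph{restricted weak type} $(1,1)$, with constant $A$, if \eqref{weak} holds for $f=\chi_E$, $|E|<\infty$. The classical positive result is due to Moon.

\begin{thma}\cite{Moon}
Let $Tf=\sup_{j\ge1}|K_j*f|$, where $K_j\in L^1(\R^n)$. If $T$ is of restricted weak type $(1,1)$, then it is of weak type $(1,1)$.
\end{thma}

Extensions can be found in \cite{Carro} and \cite{GM}. Akcoglu, Baxter, Bellow and Jones \cite{ABBJ} showed that the analogue of Theorem A for maximal operators on $\Z$ is false. Hagelstein and Jones \cite{HJ} then constructed a \emph{sublinear} translation invariant operator on the circle $\T=\R/\Z$ that is of restricted weak type $(1,1)$ but not of weak type $(1,1)$; see also \cite{H}. These examples leave the linear case open.

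\begin{pr1}
Let $T$ be a linear operator that commutes with translations, is bounded on $L^2$, and is of restricted weak type $(1,1)$. Must $T$ be of weak type $(1,1)$?
\end{pr1}

We recall this question being attributed to E.~M.~Stein in connection with \cite{HJ} and \cite{H}, although we have not been able to check the attribution. We know of no earlier answer.

Restricted weak type inequalities also arise as the output of extrapolation. Let $M$ be the Hardy--Littlewood maximal operator over cubes. A weight $u$ belongs to $A_1$ if $Mu\le Cu$ a.e., and $[u]$ denotes the least such $C$. For $1<p<\infty$, the class $\widehat A_p$ consists of the weights $w=(Mh)^{1-p}u$ with $h\in L^1_{\rm loc}$ and $u\in A_1$. One sets $\|w\|_{\widehat A_p}=\inf [u]^{1/p}$, the infimum being taken over these representations. Carro, Grafakos and Soria proved the following result, which we quote in the form given in \cite{BC}.

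\begin{thmb}\cite{CGS}
Let $1<p<\infty$ and let $\Psi$ be nondecreasing. Suppose that $T:L^{p,1}(w)\to L^{p,\infty}(w)$ with norm at most $\Psi(\|w\|_{\widehat A_p})$ for every $w\in\widehat A_p$. Then
\begin{equation}\label{cgs}
\|T\chi_E\|_{L^{1,\infty}(u)}\le C\,[u]^{1-1/p}\,\Psi([u]^{1/p})\,u(E),\qquad u\in A_1.
\end{equation}
\end{thmb}

No form of linearity is assumed here, and in this generality \eqref{cgs} does not extend to arbitrary functions. The extension was obtained in \cite{CGS}, with an additional factor $2^n[u]$, for sublinear operators having a regularity property called $(\varepsilon,\delta)$-atomic approximability. The same hypothesis is imposed in \cite{BC}. This leads to our second question.

\begin{pr2}
Let a sublinear operator on $\R^n$ be of restricted weak type $(1,1)$ with respect to all $A_1$ weights. Is it of weak type $(1,1)$ without any regularity hypothesis?
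\end{pr2}

We show that the answer to Problem 1 is negative and that the answer to Problem 2 is positive.

We write $F\lesssim G$ if $F\le CG$ with an inessential constant $C$, and $F\asymp G$ if both $F\lesssim G$ and $G\lesssim F$. The symbol $|E|$ stands for Lebesgue measure or left Haar measure, and $|\T^n|=1$. A weight $v$ is a nonnegative locally integrable function, $v(E)=\int_Ev$, and
$$\|F\|_{L^{1,\infty}(v)}=\sup_{\lambda>0}\lambda\,v(\{|F|>\lambda\}).$$
For $v=1$ we write $\|F\|_{1,\infty}$. We put $\supp f=\{f\ne0\}$ and $d_f(\lambda)=|\{|f|>\lambda\}|$, and $f^*$ is the decreasing rearrangement of $f$.

Simple functions are assumed to vanish outside a compact set. An operator $T$ from simple functions to a.e.\ finite measurable functions is \emph{sublinear} if $|T(f+g)|\le|Tf|+|Tg|$ and $|T(cf)|=|c||Tf|$ a.e. We prove weak type inequalities for simple functions. They extend by density in the usual way, since $\big||Tf|-|Tg|\big|\le|T(f-g)|$.

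\section{Main results}

Our first theorem answers Problem 1 on every infinite group, commutative or not.

\begin{theorem}\label{T1}
Let $G$ be an infinite locally compact group. There is a linear operator $T$, commuting with right translations and bounded on $L^p(G)$ for all $1<p<\infty$, such that
$$\|T\chi_E\|_{1,\infty}\le 33\,|E|\qquad\text{whenever } |E|<\infty,$$
but $T$ is not of weak type $(1,1)$.
\end{theorem}

The operator is explicit. Let $\varepsilon_m$ be the Rudin--Shapiro sequence: $\varepsilon_m=1$ or $-1$ according as the number of (possibly overlapping) blocks $11$ in the binary expansion of $m$ is even or odd. On $\R^n$ and on $\T^n$ one can take
\begin{equation}\label{explicit}
Tf(x)=\sum_{k=1}^\infty\frac1{2^k}\sum_{m=0}^{2^k-1}\varepsilon_m\,f\Big(x_1-\frac m{2^k},x_2,\dots,x_n\Big).
\end{equation}

This operator behaves as badly as restricted weak type allows. For a nonnegative summable sequence $b=(b_j)$ put
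$$\cH(b)=\sum_jb_j\log_2\frac{2\sum_ib_i}{b_j},$$
where terms with $b_j=0$ are omitted, and let
$$\|f\|_{B}=\cH\big((2^jd_f(2^j))_{j\in\Z}\big).$$
This is a dyadic form of the functional defining F.~Soria's space $B^*$. Every sublinear operator $S$ of restricted weak type $(1,1)$ satisfies $\|Sf\|_{1,\infty}\lesssim\|f\|_B$; see \cite{Soria}, \cite[Sect.~1]{BC}, or Lemma \ref{L4} below.

\begin{theorem}\label{T2}
Let $T$ be the operator \eqref{explicit} on $\R^n$ or $\T^n$. For every simple function $f$,
$$\sup\big\{\|Tg\|_{1,\infty}:\ g\text{ simple},\ g^*\le f^*\big\}\asymp\|f\|_B,$$
with absolute constants.
\end{theorem}

\begin{remark}
Suppose that \eqref{explicit} maps a rearrangement invariant quasi-normed lattice $X$ boundedly into $L^{1,\infty}$. Then $\|f\|_B\lesssim\|f\|_X$ for simple $f$, so every sublinear operator of restricted weak type $(1,1)$ satisfies the same estimate. Thus linearity, translation invariance and boundedness on all $L^p$, $1<p<\infty$, together give no improvement of Soria's theorem.
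\end{remark}

On finite groups we obtain the exact order of the gap between the two inequalities. It does not depend on the group structure.

\begin{corollary}\label{C1}
Let $G$ be a finite group with $\#G\ge16$. Let $\gamma(G)$ be the supremum, over all nonzero convolution operators on $G$, of the ratio of the best weak type $(1,1)$ constant to the best restricted weak type $(1,1)$ constant. Then
$$\gamma(G)\asymp\log\log \#G,$$
with absolute constants.
\end{corollary}

We turn to Problem 2.

\begin{theorem}\label{T3}
Let $T$ be a sublinear operator on $\R^n$ and let $\Psi$ be nondecreasing. Suppose that
$$\|T\chi_E\|_{L^{1,\infty}(u)}\le\Psi([u])\,u(E)$$
for all $u\in A_1$ and all bounded measurable sets $E$. Then, for all $u\in A_1$ and all simple $f$,
$$\|Tf\|_{L^{1,\infty}(u)}\le72\,\Psi([u])\,\|f\|_{L^1(u)}.$$
\end{theorem}

This removes both the regularity hypothesis and the factor $2^n[u]$ from the extrapolation theorem.

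\begin{corollary}\label{C2}
Let $T$ be a sublinear operator satisfying the hypothesis of Theorem B. Then, for all $u\in A_1$ and all simple $f$,
$$\|Tf\|_{L^{1,\infty}(u)}\lesssim [u]^{1-1/p}\,\Psi([u]^{1/p})\,\|f\|_{L^1(u)}.$$
\end{corollary}

Theorem \ref{T3} is deduced from a two-weight statement, Theorem \ref{T4} in Section \ref{S5}. That statement also extends Theorem A to singular operators.

\begin{corollary}\label{C3}
Let $T$ be a sublinear operator on $\R^n$ of one of the following kinds.

\textnormal{(A)} For a.e.\ $x$ there is an atomless Radon measure $\kappa_x$ on $\R^n\setminus\{x\}$ such that $|T\chi_I(x)|\le\kappa_x(I)$ for all dyadic cubes $I$ with $x\notin\overline I$.

\textnormal{(B)} $T$ is a Fourier multiplier operator whose symbol $m\in L^\infty$ satisfies
\begin{equation}\label{slow}
\lim_{R\to\infty}\frac1{R^n}\int_{|\xi|<R}|m(\xi-y)-m(\xi)|\,d\xi=0,\qquad y\in\R^n.
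\end{equation}

\textnormal{(C)} $Tf=\sup_{j\ge1}|T_jf|$, where each $T_j$ is as in \textnormal{(A)} or \textnormal{(B)}.

\noindent If $T$ is of restricted weak type $(1,1)$, then it is of weak type $(1,1)$.
\end{corollary}

\begin{remark}
Case (A) includes every singular integral whose kernel is locally integrable off the diagonal, and nothing is assumed about its truncations. Case (B) includes every bounded symbol that tends to zero at infinity or is homogeneous of degree zero.
\end{remark}

\section{Lemmas}

Let $G$ be a locally compact group and $L_gf(x)=f(g^{-1}x)$. Then $L_g$ is an isometry of every $L^p(G)$, $L_gL_{g'}=L_{gg'}$, and $L_g\chi_E=\chi_{gE}$. Fix a finite or infinite sequence $g_1,g_2,\dots$ in $G$. For $\omega\in\{0,1\}^k$ put
$$g^\omega=g_1^{\omega_1}g_2^{\omega_2}\cdots g_k^{\omega_k},\qquad
\varepsilon(\omega)=(-1)^{\omega_1\omega_2+\omega_2\omega_3+\dots+\omega_{k-1}\omega_k}.$$
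Let $F_k=\{g^\omega:\omega\in\{0,1\}^k\}$ and $F_0=\{e\}$. Define
\begin{equation}\label{defT}
D_k=2^{-k}\sum_{\omega\in\{0,1\}^k}\varepsilon(\omega)L_{g^\omega},\qquad T=\sum_{k\ge1}D_k,
\end{equation}
where $k$ runs over the indices of the sequence.

\begin{lemma}\label{L1}
The series \eqref{defT} converges in operator norm on $L^p(G)$, $1<p<\infty$, and
\begin{equation}\label{tail}
\Big\|\sum_{k>m}D_k\Big\|_{L^2\to L^2}\le4\cdot2^{-m/2},\qquad m\ge0.
\end{equation}
Moreover, $\|T\chi_E\|_{1,\infty}\le33|E|$.
\end{lemma}

\begin{proof}
We use the Rudin--Shapiro recursion \cite{Rudin}, a familiar source of examples of convolution operators (cf.\ \cite{CF}). Let $P_0=R_0=\mathrm{Id}$ and
$$P_k=P_{k-1}+R_{k-1}L_{g_k},\qquad R_k=P_{k-1}-R_{k-1}L_{g_k}.$$
By induction, for $k\ge1$,
$$P_k=2^kD_k,\qquad R_k=\sum_{\omega\in\{0,1\}^k}(-1)^{\omega_k}\varepsilon(\omega)L_{g^\omega}.$$
Since $L_{g_k}$ is unitary,
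$$P_kP_k^*+R_kR_k^*=2(P_{k-1}P_{k-1}^*+R_{k-1}R_{k-1}^*)=2^{k+1}\mathrm{Id}.$$
Hence $\|D_k\|_{L^2\to L^2}\le2^{(1-k)/2}$, which gives \eqref{tail}. The norms of $D_k$ on $L^1$ and $L^\infty$ are at most $1$. By interpolation, its norm on $L^p$, $1<p<\infty$, decays geometrically in $k$.

For the last assertion we split the series at an index depending on the level, as in Bourgain's summation argument \cite{B}. Let $0<\lambda\le1$ and choose $m\ge0$ with $2^m\le1/\lambda<2^{m+1}$. The function $\sum_{k\le m}D_k\chi_E$ vanishes outside $F_mE$, and $|F_mE|\le2^m|E|$. By \eqref{tail} and Chebyshev's inequality,
$$|\{|T\chi_E|>\lambda\}|\le2^m|E|+\frac{16|E|}{2^m\lambda^2}\le\frac{33|E|}\lambda.$$
For $\lambda>1$, \eqref{tail} with $m=0$ gives the bound $16|E|/\lambda^2\le16|E|/\lambda$.
\end{proof}

Now let $N\ge2$ and equip $\Omega=\{0,1\}^N$ with the uniform probability $\mathbb P$. For $1\le r\le j\le N-1$ put
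$$A_{j,r}=\{\omega\in\Omega:\ \omega_{j-r+1}=\dots=\omega_j=0,\ \omega_{j+1}=1\}.$$
Then $\mathbb P(A_{j,r})=2^{-r-1}$. The sets $A_{j,r}$ decrease in $r$, and the sets $A_{j,j}$ are pairwise disjoint. In the next two lemmas,
$$a_1,\dots,a_{N-1}\ge0,\qquad \sum_ja_j=1,\qquad h=\sum_ja_j\log_2\frac1{a_j}.$$

\begin{lemma}\label{L2}
The function
$$Z=\sum_{j=1}^{N-1}a_j\sum_{r=1}^{j-1}2^{r+1}\chi_{A_{j,r}}$$
satisfies $\mathbb P(Z\ge h-10)\ge3/4$.
\end{lemma}

\begin{proof}
We truncate as in the classical weak law for the St.~Petersburg game. Discard the indices with $a_j=0$ and put
$$r_j=\min\big\{j-1,\lfloor\log_2(1/a_j)\rfloor\big\},\qquad
Y_j=a_j\sum_{r=1}^{r_j}2^{r+1}\chi_{A_{j,r}}.$$
Then $Y=\sum_jY_j\le Z$. We have
$$r_j\ge\log_2\frac1{a_j}-\log_2^+\frac{2^{-j}}{a_j}-1\ge\log_2\frac1{a_j}-\frac{2^{-j}}{a_j}-1,$$
so that $\E Y=\sum_ja_jr_j\ge h-2$. Since $a_j2^{r_j}\le1$, we also have
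$$\E Y_j^2=a_j^2\sum_{r,r'=1}^{r_j}2^{\min(r,r')+1}\le a_j^2\,2^{r_j+4}\le16a_j.$$

Let $j<j'$. If $j+1<j'-r'+1$, the events $A_{j,r}$ and $A_{j',r'}$ involve different coordinates and are independent. Otherwise the first requires $\omega_{j+1}=1$ and the second requires $\omega_{j+1}=0$, so they are disjoint. In both cases their indicators have nonpositive covariance. Therefore
$$\operatorname{Var}Y\le\sum_j\E Y_j^2\le16.$$
Chebyshev's inequality gives $\mathbb P(Y<\E Y-8)\le1/4$, and the lemma follows.
\end{proof}

\begin{lemma}\label{L3}
Suppose that the sequence $(g_k)$ has at least $N$ terms. Let $U\subset G$ be a relatively compact set of positive measure such that the sets $g^\omega U$, $\omega\in\Omega$, are pairwise disjoint, and put $s=2^N|U|$. Then there is a simple function $f$ with the following properties.

\textnormal{(i)} $|f|$ takes the values $2^{j+1}a_j$ on disjoint sets of measure $2^{-j-1}s$, $1\le j\le N-1$, and vanishes elsewhere. In particular, $\|f\|_1=s$.

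\textnormal{(ii)} $|\{|Tf|\ge h-26\}|\ge s/2$. In particular, $\|Tf\|_{1,\infty}\ge\frac12(h-26)\|f\|_1$.
\end{lemma}

\begin{proof}
For a function $\varphi$ on $\Omega$ let
$$J\varphi=\sum_{\omega\in\Omega}\varepsilon(\omega)\varphi(\omega)\chi_{g^\omega U}.$$
Then $|\{|J\varphi|>\lambda\}|=s\,\mathbb P(|\varphi|>\lambda)$ for $\lambda\ge0$. Put
$$f_j=2^{j+1}a_j\,J\chi_{A_{j,j}},\qquad f=\sum_{j=1}^{N-1}f_j.$$
Property (i) is clear.

Let $1\le k\le j-1$ and $\omega\in A_{j,j}$. Let $\omega'\in\{0,1\}^k$, extended by zeros to an element of $\Omega$. Since $\omega_1=\dots=\omega_{k+1}=0$, we have
$$g^{\omega'}g^\omega=g^{\omega'+\omega},\qquad\varepsilon(\omega')\varepsilon(\omega)=\varepsilon(\omega'+\omega).$$
No commutativity is needed here. The map $(\omega',\omega)\mapsto\omega'+\omega$ is a bijection of $\{0,1\}^k\times A_{j,j}$ onto $A_{j,j-k}$. Hence
$$D_kf_j=2^{j-k+1}a_j\,J\chi_{A_{j,j-k}},\qquad1\le k\le j-1.$$
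All these terms have the same sign pattern. Summing them, we obtain
$$Tf=JZ+\rho,\qquad\rho=\sum_{j=1}^{N-1}\sum_{k\ge j}D_kf_j,$$
with $Z$ as in Lemma \ref{L2}. Since $\|f_j\|_2=2^{(j+1)/2}a_j\sqrt s$, estimate \eqref{tail} gives
$$\|\rho\|_2\le\sum_j4\cdot2^{-(j-1)/2}\|f_j\|_2=8\sqrt s.$$
Thus $|\{|\rho|>16\}|\le s/4$. By Lemma \ref{L2}, $|JZ|\ge h-10$ on a set of measure at least $3s/4$. This proves (ii).
\end{proof}

For upper bounds we use the lemma of Stein and N.~J.~Weiss \cite{SNW}, in the following form:
\begin{equation}\label{snw}
\|\Phi_j\|_{1,\infty}\le b_j\ \text{ for all } j\quad\Longrightarrow\quad\Big\|\sum_j|\Phi_j|\Big\|_{1,\infty}\lesssim\cH(b),
\end{equation}
with an absolute constant. The next lemma is the standard argument behind Soria's estimate.

\begin{lemma}\label{L4}
Let $S$ be sublinear and of restricted weak type $(1,1)$ with constant $A$. Let $f=\sum_jf_j$, where the $f_j$ are simple, finitely many are nonzero, and $\|f_j\|_\infty|\supp f_j|\le b_j$. Then $\|Sf\|_{1,\infty}\lesssim A\,\cH(b)$.
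\end{lemma}

\begin{proof}
Let $\varphi$ be simple with $0\le\varphi\le1$. Binary expansion of its values gives $\varphi=\sum_{i\ge1}2^{-i}\chi_{E_i}$ with $E_i\subset\supp\varphi$. The remainders of this series are combinations of the indicators of the finitely many level sets of $\varphi$, with coefficients tending to zero. Hence $|S\varphi|\le\sum_i2^{-i}|S\chi_{E_i}|$ a.e., and \eqref{snw} gives $\|S\varphi\|_{1,\infty}\lesssim A|\supp\varphi|$. Splitting $f_j$ into four nonnegative parts, we get $\|Sf_j\|_{1,\infty}\lesssim Ab_j$. A second application of \eqref{snw} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $G$ is infinite, we can choose inductively
\begin{equation}\label{greedy}
g_k\notin F_{k-1}^{-1}F_{k-1},\qquad k=1,2,\dots.
\end{equation}
Then $F_k$ is the disjoint union of $F_{k-1}$ and $F_{k-1}g_k$. So, for every $N$, the $2^N$ elements $g^\omega$, $\omega\in\{0,1\}^N$, are distinct. Define $T$ by \eqref{defT}. It commutes with right translations, and Lemma \ref{L1} gives the $L^p$ bounds and the restricted weak type inequality.

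For each $N\ge2$ there is a compact neighbourhood $U$ of the identity for which the sets $g^\omega U$, $\omega\in\{0,1\}^N$, are disjoint. Lemma \ref{L3} with $a_j=1/(N-1)$ gives a simple function $f\ne0$ such that
\begin{equation}\label{logN}
\|Tf\|_{1,\infty}\ge\tfrac12\big(\log_2(N-1)-26\big)\|f\|_1.
\end{equation}
Since $N$ is arbitrary, $T$ is not of weak type $(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $G=\R^n$ or $\T^n$. The operator \eqref{explicit} is \eqref{defT} with $g_k=(2^{-k},0,\dots,0)$. In Lemma \ref{L3} we may take for $U$ any bounded subset of positive measure of $\{x:x_1\in[0,2^{-N})+\Z\}$. So that lemma is available for every $N$ and every finite $s$ with $0<s\le|G|$.

Let $f\ne0$, and denote the supremum in the theorem by $\Lambda(f)$. If $g^*\le f^*$, apply Lemma \ref{L4} to the pieces $g\chi_{\{2^j<|g|\le2^{j+1}\}}$ with $b_j=2^{j+1}d_f(2^j)$. This gives
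\begin{equation}\label{upper}
\Lambda(f)\lesssim\|f\|_B.
\end{equation}
We next prove that
\begin{equation}\label{lower}
\Lambda(f)\gtrsim W(f):=\cH\big((2^jf^*(2^j))_{j\in\Z}\big).
\end{equation}
Choose an integer power $s$ of $2$ with $|\supp f|\le s\le|G|$, and put
$$b_j=2^{-j}s\,f^*(2^{-j}s)\quad(j\ge1),\qquad\beta=\sum_{j\ge1}b_j,\qquad\beta_N=\sum_{j=1}^{N-1}b_j.$$
Since $f^*(s)=0$, we have $W(f)=\cH(b)$. For large $N$, take the function of Lemma \ref{L3} with $a_j=b_j/\beta_N$ and multiply it by $\beta_N/(2s)$. The modulus of the resulting function $g$ is equimeasurable with
$$\sum_{j=1}^{N-1}f^*(2^{-j}s)\,\chi_{(2^{-j-1}s,\,2^{-j}s]}\le f^*.$$
Therefore $g^*\le f^*$, and
$$\Lambda(f)\ge\tfrac14\beta_N(h-26)=\tfrac14\big(\cH(b_1,\dots,b_{N-1})-27\beta_N\big).$$
Letting $N\to\infty$, we get $\Lambda(f)\ge\frac14(W(f)-27\beta)$. This proves \eqref{lower} when $W(f)\ge54\beta$.

Suppose that $W(f)<54\beta$. Since $W(f)\ge\beta\log_2(2\beta/\max_jb_j)$, we have
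$$\max_jb_j\ge2^{-53}\beta\gtrsim W(f).$$
Apply Lemma \ref{L3} with the fixed value $N=2^{27}+1$ and equal $a_j$, so that $h=27$. After normalization it gives, for each finite $t$ with $0<t\le|G|$, a simple function $g_t$ such that
$$|g_t|\le1,\qquad|\supp g_t|\le t,\qquad\|Tg_t\|_{1,\infty}\ge ct,$$
where $c>0$ is absolute. The rearrangement of $f^*(t)g_t$ is at most $f^*$. Hence $\Lambda(f)\ge c\max_jb_j$, and \eqref{lower} holds in this case too.

By \eqref{upper} and \eqref{lower}, $W(\varphi)\lesssim\|\varphi\|_B$ for every simple function $\varphi$ on $\R$. Take $\varphi=d_f\chi_{(0,\infty)}$. Its rearrangement is $d_f$ and its distribution function is $f^*$. Thus
$$\|f\|_B=W(\varphi)\lesssim\|\varphi\|_B=W(f)\lesssim\Lambda(f),$$
which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We use counting measure. The set $F_{k-1}^{-1}F_{k-1}$ has at most $4^{k-1}$ elements. So the choice \eqref{greedy} is possible for $k\le N:=\lfloor\log_4\#G\rfloor$. Lemmas \ref{L1} and \ref{L3} apply to this finite sequence and give \eqref{logN}, whence
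$$\gamma(G)\ge\frac{\log_2(N-1)-26}{66}.$$
Since also $\gamma(G)\ge1$, the lower bound follows.

For the upper bound, let $S$ have restricted weak type constant $A$, let $\|f\|_\infty=1$, and put $m=\lceil\log_2\#G\rceil$. Write $f=f_0+\dots+f_m$, where
$$f_j=f\chi_{\{2^{-j}<|f|\le2^{1-j}\}}\quad(1\le j\le m),\qquad|f_0|\le1/\#G.$$
The $m+1$ numbers $b_j=\|f_j\|_\infty|\supp f_j|$ have sum at most $1+2\|f\|_1\le3\|f\|_1$. By concavity, $\cH(b)\le3\|f\|_1\log_2(2m+2)$. Lemma \ref{L4} now gives $\|Sf\|_{1,\infty}\lesssim A\|f\|_1\log\log\#G$.
\end{proof}

\section{Weak type inequalities for diffuse operators}\label{S5}

For a dyadic cube $Q\subset\R^n$ and large $k$, let $\cD_k(Q)$ be the family of its dyadic subcubes of side $2^{-k}$. We say that a sublinear operator $T$ is \emph{diffuse off the diagonal}, or simply \emph{diffuse}, if for every dyadic cube $Q$ and every compact set $K$ disjoint from $\overline Q$,
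\begin{equation}\label{diffuse}
\max_{I\in\cD_k(Q)}|T\chi_I|\to0\quad\text{in measure on }K\quad\text{as }k\to\infty.
\end{equation}
No rate of convergence is required, and no condition is imposed on $Q$ itself.

\begin{theorem}\label{T4}
Let $u$ and $v$ be weights on $\R^n$. Let $T$ be a diffuse sublinear operator such that
\begin{equation}\label{test}
\|T\chi_E\|_{L^{1,\infty}(v)}\le A\,u(E)
\end{equation}
for all bounded measurable sets $E$. Then
\begin{equation}\label{nine}
\|Tf\|_{L^{1,\infty}(v)}\le9A\|f\|_{L^1(u)}
\end{equation}
for all simple $f\ge0$. For complex-valued simple $f$ the same holds with $72A$ in place of $9A$.
\end{theorem}

\begin{proof}
As in \cite{Moon}, we replace $f$ by the indicator of a set whose local density is $f$. We choose the set at random and use the replacement only away from the cube containing the point of evaluation. The remaining errors are then needed only on disjoint cubes, so their distribution functions can be added.

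\emph{Step 1.} For a dyadic cube $Q$ put
$$V_{k,Q}=\sum_{I\in\cD_k(Q)}|T\chi_I|^2.$$
By \eqref{test}, for $\eta>0$,
$$\int\min(|T\chi_I|,\eta)^2\,v=\int_0^\eta2t\,v(\{|T\chi_I|>t\})\,dt\le2A\eta\,u(I).$$
Hence, for $\delta>0$ and a compact set $K$ disjoint from $\overline Q$,
$$v(K\cap\{V_{k,Q}>\delta\})\le v\Big(K\cap\Big\{\max_{I\in\cD_k(Q)}|T\chi_I|>\eta\Big\}\Big)+\frac{2A\eta\,u(Q)}\delta.$$
The first term on the right tends to zero as $k\to\infty$, by \eqref{diffuse} and the integrability of $v$ on $K$. Since $\eta$ is arbitrary, $V_{k,Q}\to0$ in $v$-measure on $K$.

\emph{Step 2.} Let $f=\sum_{i=1}^ma_i\chi_{Q_i}$, where the $Q_i$ are disjoint dyadic cubes and the $a_i\in(0,1]$ are rational. Put $Q_0=\R^n\setminus\bigcup_{i=1}^mQ_i$. By Step 1 and a diagonal argument, we may restrict $k$ to a subsequence along which
\begin{equation}\label{ae}
V_{k,Q_j}(x)\to0\quad\text{for $v$-a.e. }x\notin Q_j,\qquad j=1,\dots,m.
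\end{equation}

Fix $k$ and let $\cD=\bigcup_{j=1}^m\cD_k(Q_j)$. Let $\xi_I$, $I\in\cD$, be independent random variables with values in $\{0,1\}$ and with $\E\xi_I=a_j$ for $I\subset Q_j$. Let $E$ be the union of the cubes $I$ with $\xi_I=1$, and let $E_i=E\cap Q_i$. Define
$$h_0=\chi_E,\qquad h_i=\chi_E-\chi_{E_i}+a_i\chi_{Q_i}\quad(1\le i\le m).$$
Thus $h_i=f$ on $Q_i$ and $h_i=\chi_E$ elsewhere. The sets $Q_0,\dots,Q_m$ are disjoint, so sublinearity gives
\begin{align*}
\sum_{i=0}^mv(Q_i\cap\{|Th_i|>\lambda\})
&\le v(\{|T\chi_E|>\lambda/3\})+\sum_{i=1}^mv(\{|T\chi_{E_i}|>\lambda/3\})\\
&\quad+\sum_{i=1}^mv(\{a_i|T\chi_{Q_i}|>\lambda/3\}).
\end{align*}
Apply \eqref{test} to each term and use $\E\,u(E_i)=a_iu(Q_i)$. We obtain
\begin{equation}\label{mean}
\sum_{i=0}^m\int_{Q_i}\mathbb P\big(|Th_i(x)|>\lambda\big)\,v(x)\,dx\le\frac{9A}\lambda\|f\|_{L^1(u)}.
\end{equation}

\emph{Step 3.} For $x$ outside a null set, which can be taken independent of $k$, the map
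$$(c_I)_{I\in\cD}\mapsto\Big|T\Big(\sum_{I\in\cD}c_I\chi_I\Big)(x)\Big|$$
is a seminorm on $\mathbb Q^{\cD}$. It is Lipschitz, so it extends to a seminorm $N_x$ on $\R^{\cD}$. Identify $\R^{\cD}$ with the real span of the functions $\chi_I$, $I\in\cD$. By the Hahn--Banach theorem there is a linear functional $\ell$ with $|\ell|\le N_x$ and $\ell(f)=|Tf(x)|$. It does not depend on the random variables. We use it for each fixed $x$ separately, so its measurability in $x$ is not needed.

If $x\in Q_i$, then
$$|Th_i(x)|\ge\ell(h_i)=|Tf(x)|+\sum_{\substack{1\le j\le m\\ j\ne i}}\ \sum_{I\in\cD_k(Q_j)}(\xi_I-a_j)\,\ell(\chi_I).$$
The double sum has mean zero. Since $|\ell(\chi_I)|\le|T\chi_I(x)|$, its variance is at most $\sum_{j\ne i}V_{k,Q_j}(x)$. By \eqref{ae} and Chebyshev's inequality,
$$\mathbb P\big(|Th_i(x)|>\lambda\big)\to1\quad\text{for $v$-a.e. }x\in Q_i\cap\{|Tf|>\lambda\}.$$
Fatou's lemma in \eqref{mean} now gives \eqref{nine}. By homogeneity, \eqref{nine} holds for all nonnegative rational combinations of indicators of dyadic cubes.

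\emph{Step 4.} Let $f=\sum_jc_j\chi_{S_j}$ be any nonnegative simple function, with $c_j>0$. Approximate it by $f'=\sum_jc_j'\chi_{S_j'}$, where the $c_j'>0$ are rational, the $S_j'$ are finite unions of dyadic cubes, $c_j'\to c_j$, and $u(S_j\triangle S_j')\to0$. Then
$$|T(f-f')|\le\sum_j|c_j-c_j'|\,|T\chi_{S_j}|+\sum_jc_j'\big(|T\chi_{S_j\setminus S_j'}|+|T\chi_{S_j'\setminus S_j}|\big).$$
By \eqref{test}, the right-hand side tends to zero in $v$-measure. Since also $f'\to f$ in $L^1(u)$, inequality \eqref{nine} passes from $f'$ to $f$.

Finally, write a complex simple function as $f=f_1-f_2+if_3-if_4$ with $f_j\ge0$ and $\sum_jf_j\le2|f|$. Applying \eqref{nine} to each $f_j$ at the level $\lambda/4$ gives the constant $72A$.
\end{proof}

\section{Proof of Theorem \ref{T3} and Corollaries \ref{C2} and \ref{C3}}

Throughout this section $Q$ and $K$ are as in \eqref{diffuse}.

\begin{proof}[Proof of Theorem \ref{T3}]
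By Theorem \ref{T4} with $v=u$, it suffices to show that $T$ is diffuse. Fix $\eta>0$. For $I\in\cD_k(Q)$ let
$$S_I=K\cap\{|T\chi_I|>\eta\}.$$
If $|S_I|>0$, put $w=(M\chi_{S_I})^{1/2}$. By the theorem of Coifman and Rochberg \cite{CR}, $w\in A_1$ with $[w]\le c_n$, where $c_n$ depends only on $n$. We have $w=1$ a.e.\ on $S_I$. On $Q$ we have $w\le C|S_I|^{1/2}$, where $C$ depends only on $n$ and $\operatorname{dist}(K,Q)$. The hypothesis, applied to $w$, gives
$$\eta|S_I|\le\eta\,w(\{|T\chi_I|>\eta\})\le\Psi(c_n)\,w(I)\le C\,\Psi(c_n)\,|S_I|^{1/2}|I|.$$
Thus $|S_I|\lesssim\eta^{-2}|I|^2$, and
$$\sum_{I\in\cD_k(Q)}|S_I|\lesssim\eta^{-2}\,2^{-kn}|Q|\to0.$$
This is \eqref{diffuse}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The constant in \eqref{cgs} is a nondecreasing function of $[u]$, so Theorem \ref{T3} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
In cases (A) and (B) we check \eqref{diffuse} and apply Theorem \ref{T4}.

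(A) For a.e.\ $x\in K$, the measure $\kappa_x$ is finite and atomless on the compact set $\overline Q$. Hence $\max_{I\in\cD_k(Q)}\kappa_x(I)\to0$.

(B) Choose $\psi\in C_c^\infty(\R^n)$ with $\psi(0)=0$ and $\psi=1$ in a neighbourhood of $K-\overline Q$. Multiply the distribution kernel of $T$ by $\psi$, and call the resulting operator $T'$. Then $T'\chi_I=T\chi_I$ a.e.\ on $K$ for $I\subset Q$. Since $\int\widehat\psi=\psi(0)=0$, the symbol of $T'$ is
$$m_1(\xi)=\int_{\R^n}\big(m(\xi-y)-m(\xi)\big)\widehat\psi(y)\,dy.$$
The functions $m_1(2^k\cdot)$ are uniformly bounded. By \eqref{slow} and dominated convergence, they tend to zero in $L^1_{\rm loc}$. Plancherel's theorem gives
$$\sum_{I\in\cD_k(Q)}\|T'\chi_I\|_2^2=|Q|\int_{\R^n}|m_1(2^k\xi)|^2\,|\widehat{\chi}_{[0,1)^n}(\xi)|^2\,d\xi\to0,$$
and \eqref{diffuse} follows.

(C) The operators $f\mapsto\max_{j\le N}|T_jf|$ are diffuse and are of restricted weak type $(1,1)$ uniformly in $N$. Apply Theorem \ref{T4} and let $N\to\infty$.
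\end{proof}

\section{Final remarks}

{\bf 1.} Theorem \ref{T3} is false on $\Z$, even for linear convolution operators. Take $g_k=2^{k-1}$ in \eqref{defT}, so that $F_k=\{0,\dots,2^k-1\}$. By Lemma \ref{L3}, $T$ is not of weak type $(1,1)$. We check that it is of restricted weak type $(1,1)$ with respect to every $u\in A_1(\Z)$, with a constant controlled by $[u]$.

By the reverse H\"older inequality, $u^\sigma\in A_1$ for some $\sigma>1$, where $\sigma$ and $[u^\sigma]$ are controlled by $[u]$. The norm of $D_k$ on $\ell^1(u^\sigma)$ is at most $[u^\sigma]$, and its norm on $\ell^2$ is at most $2^{(1-k)/2}$. Let $p=2-1/\sigma$. Interpolation with change of measure gives
$$\|D_k\|_{\ell^p(u)\to\ell^p(u)}\lesssim2^{-k(p-1)/p}.$$
Also $u(E+F_m)\le2^m[u]\,u(E)$. For $\lambda\le1$, with $m$ as in the proof of Lemma \ref{L1}, we get
$$u(\{|T\chi_E|>\lambda\})\lesssim\big(2^m+\lambda^{-p}2^{-m(p-1)}\big)u(E)\lesssim\frac{u(E)}\lambda.$$
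For $\lambda>1$ the boundedness of $T$ on $\ell^p(u)$ suffices.

\medskip
{\bf 2.} On $\T^n$, the operator \eqref{explicit} is not even continuous from the $L^1$ norm to convergence in measure. Indeed, Lemma \ref{L3} with $s=1$ gives functions $f_N$ with $\|f_N\|_1=1$ and $|Tf_N|\ge\log_2(N-1)-26$ on a set of measure at least $1/2$.

\end{document}
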